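\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\def\findemo{\hfill \rule{6pt}{6pt}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On super-reflexive spaces without tame convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ganichev and Kalton introduced property $(\Gamma)$ in order to prove the convergence of the dual greedy algorithm, and asked whether every super-reflexive Banach space can be renormed to have it. We show that the answer is negative, even for an $\ell_2$-sum of finite-dimensional spaces having type $p$ and cotype $q$ for all $p<2<q$. Moreover, on our space no coercive convex function that is bounded on bounded sets has a Bregman distance which is symmetric up to a constant. The norm comes from a non-convex function built on Cayley graphs of large girth, which we convexify by means of the heights of separated trees.
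\end{abstract}

\section{Introduction}

Banach spaces will be real, and our terminology is that of \cite{BL, LT}. Whenever $f$ is a continuous convex function, we fix a subgradient $f'(x)$ at each point and consider the {\it Bregman distance}
$$ D_f(y,x)=f(y)-f(x)-\langle f'(x),y-x\rangle \geq 0 .$$
We call $f$ {\it coercive} if $f(x)\to+\infty$ as $\|x\|\to+\infty$. If the norm is smooth, $F_x$ stands for the norming functional of $x\neq 0$. A normed space is {\it $C$-Euclidean} if it has an inner product norm with $|\cdot|\leq\|\cdot\|\leq C|\cdot|$. The symbols $\lesssim$ and $\approx$ always hide absolute constants.

\begin{defi}
A smooth norm has property $(\Gamma)$ if there is $\gamma\in(0,1]$ such that
$$ \|x+y\|\geq \|x\|+\gamma F_{x+y}(y) $$
whenever $x\neq 0$ and $F_x(y)=0$. A convex function $f$ is tame if there is $\kappa>0$ such that, for all $x,y$,
$$ f(x+2y)+f(x-2y)-2f(x)\leq \kappa \big( f(x+y)+f(x-y)-2f(x) \big). $$
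\end{defi}

Both notions are due to Ganichev and Kalton. Property $(\Gamma)$ appeared in \cite{GK1} as the geometric reason for the convergence of the weak dual greedy algorithm in $L_p$. In \cite{GK2} they showed that it is equivalent to the tameness of $\|\cdot\|^2$, and that it implies uniform convexity and uniform smoothness. They established it for subspaces of quotients of $L_p$ and for the Schatten classes $S_p$ ($1<p<\infty$), and for lattices which are $p$-convex and $q$-concave with constants one ($1<p\leq q<\infty$). In particular, every super-reflexive Banach lattice can be renormed with $(\Gamma)$. They asked whether the same is true of every super-reflexive space. To our knowledge, the question has remained open.

Renorming theory could suggest a positive answer. A super-reflexive space can be made uniformly convex \cite{Enflo}, its moduli can be taken of power type \cite{Pisier}, and it has recently been shown that given power types of convexity and smoothness can be attained by a single norm \cite{FHBL}. However, those results place the second differences of the norm between two different functions of the increment, whereas tameness compares second differences with each other. We prove that this last step cannot be taken.

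\begin{theo}\label{main-gamma}
There is a super-reflexive Banach space $X$ that admits no equivalent norm with property $(\Gamma)$. The space $X$ is an $\ell_2$-sum of finite-dimensional spaces, and it has type $p$ and cotype $q$ for all $p<2<q$.
\end{theo}

Thus the unconditional basis in the positive result for lattices cannot be replaced by an unconditional finite-dimensional decomposition. The exponents cannot both be improved to $2$, as that would make $X$ isomorphic to a Hilbert space.

Giving up homogeneity does not help either. The ratio between $D_f(x,y)$ and $D_f(y,x)$ is also a parameter of Bregman methods in optimization \cite{BBT}, and on our space it cannot be kept bounded.

\begin{theo}\label{main-bregman}
Let $X$ be the space of Theorem \ref{main-gamma} and let $f$ be a coercive convex function on $X$, bounded on bounded sets. Then there is a shell $A=\{x: a\leq\|x\|\leq b\}$, with $0<a<b$, such that no constant $K$ satisfies
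\begin{equation}\label{three}
D_f(y,x)\leq K\big(D_f(x,u)+D_f(y,u)\big) \quad\mbox{for all } x,y,u\in A.
\end{equation}
Consequently, $D_f(x,y)\leq K D_f(y,x)$ fails on $X$ for every $K$, and $X$ supports no continuous coercive tame convex function.
\end{theo}

Both theorems will follow from a finite-dimensional statement.

\begin{theo}\label{main-block}
There is an absolute constant $C$ with the following property. For all integers $k,L\geq 2$ there are a finite-dimensional normed space $Y$, a number $\delta>0$ and identically distributed simple random vectors $\xi_0,\xi_1,\xi_2$ in $Y$ such that:
\begin{itemize}
\item[$(a)$] every subspace of $Y$ of dimension at most $k$ is $C$-Euclidean;
\item[$(b)$] $1\leq\|\xi_i\|\leq C$ for $i=0,1,2$;
\item[$(c)$] $\|\E(\xi_i\,|\,\xi_0)-\xi_0\|\leq C\delta$ for $i=1,2$;
\item[$(d)$] $\|\E(\xi_2\,|\,\xi_1)-(1-L\delta)\xi_1\|\leq C\delta$.
\end{itemize}
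\end{theo}

In a Hilbert space, $(b)$ and $(c)$ would give $\E\|\xi_i-\xi_0\|^2\lesssim\delta$, while $(b)$ and $(d)$ would give $\E\|\xi_2-\xi_1\|^2\gtrsim L\delta$ for large $L$, against the triangle inequality. The conditions $(c)$ and $(d)$ are stable under renorming, and the same computation can be done with any Bregman distance.

We are not able to write down the norm of $Y$ directly. What the construction provides is a non-convex function, known only up to constants, that behaves well on subspaces of small dimension. Here we use the method of Grelier and Raja \cite{GR}. They observed that the maximal height of a separated tree rooted at a point becomes, after exponentiation, a function that is uniformly convex for points which are far apart. They also showed that such a function allows one to localize convex combinations, and so the property passes to the convex envelope. We adapt their argument to prove the following.

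\begin{theo}\label{main-convexify}
For every $C\geq1$ there is $k_0\in\mathbb{N}$ with the following property. Let $W$ be a finite-dimensional vector space and let $\rho:W\to[0,+\infty)$ be absolutely homogeneous. Assume that every subspace $F\subset W$ with $\dim F\leq k_0$ has an inner product norm with $|\cdot|_F\leq\rho\leq C|\cdot|_F$ on $F$. Then the Minkowski functional $\|\cdot\|$ of $\conv\{\rho\leq1\}$ is a norm, and
$$ \|w\|\leq\rho(w)\leq 2C^2\|w\| \quad\mbox{for all } w\in W .$$
\end{theo}

Several other ingredients have precedents. Theorem \ref{main-convexify} is close in spirit to Kalton's theorem that quasi-Banach spaces of type greater than $1$ are locally convex \cite{Kalton}. The operators $(I-zB)^{-1}$ of Section 4, and the study of their dependence on a root, are modelled on the uniformly bounded representations of Pytlik and Szwarc \cite{PS}. Norms that treat chains and antichains of a tree differently go back to James \cite{James2}, and quotients of analytic functions by their jets are used by Rochberg \cite{Roch}. Averaging over a finite graph is the usual device of nonlinear spectral gaps, see \cite{MN}.

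The paper is organized as follows. The second section shows that property $(\Gamma)$ and its relatives imply (\ref{three}). Theorem \ref{main-convexify} is proved in the third section. In the fourth we build seminorms on forests of triangles that essentially do not depend on the roots. They are transferred to finite groups in the fifth section, which gives Theorem \ref{main-block}. The space $X$ is assembled in the last section.

\section{Basic properties of Bregman distances}

As in \cite{GR}, put $\Delta_f(x,y)=\frac{f(x)+f(y)}{2}-f(\frac{x+y}{2})$. Writing $c=\frac{x+y}{2}$, we have for every $u$
\begin{equation}\label{identity}
D_f(x,u)+D_f(y,u)=2\Delta_f(x,y)+2D_f(c,u).
\end{equation}
Therefore, (\ref{three}) will follow from any bound for $D_f(y,x)$ by a multiple of $\Delta_f(x,y)$.

\begin{prop}\label{basics}
Let $f$ be a continuous convex function on a Banach space.
\begin{enumerate}
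\item If $D_f(x,y)\leq K_0D_f(y,x)$ for all $x,y$, then (\ref{three}) holds on the whole space for some $K$.
\item If $f$ is tame, then it is bounded on bounded sets and (\ref{three}) holds on the whole space for some $K$.
\item If $f$ is an equivalent norm with $(\Gamma)$, then (\ref{three}) holds on every shell for some $K$.
\end{enumerate}
\end{prop}

\noindent{\bf Proof.}
(1) Taking $u=c$ in (\ref{identity}) we get $D_f(x,c)\leq2\Delta_f(x,y)$. Taking $u=x$ we then get
\begin{equation}\label{midpoint}
D_f(y,x)=2\Delta_f(x,y)+2D_f(c,x)\leq(2+4K_0)\Delta_f(x,y).
\end{equation}

(2) After subtracting an affine function, $f\geq f(0)=0$. Then $f(2y)\leq\kappa(f(y)+f(-y))$, so boundedness near $0$ spreads to every ball. Now let $\varphi(t)=f(c+t\frac{y-x}{2})$ and $\varphi_j=\varphi(j+1)-2\varphi(j)+\varphi(j-1)\geq0$. Since $\langle f'(x),\frac{y-x}{2}\rangle\geq\varphi(-1)-\varphi(-2)$, we have $D_f(y,x)\leq2\varphi_{-1}+\varphi_0$. Tameness says that $\varphi_{-1}+2\varphi_0+\varphi_1\leq\kappa\varphi_0$. Hence $D_f(y,x)\leq2\kappa\varphi_0=4\kappa\Delta_f(x,y)$.

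(3) In this case $D_f(y,x)=f(y)-F_x(y)$ is positively homogeneous of degree $1$ in $y$ and of degree $0$ in $x$. So it is enough to prove (\ref{three}) on the unit sphere of $f$. Let $u,w$ be unit vectors and put $t=F_u(w)=1-D_f(w,u)$. If $t\leq1/2$, then $D_f(u,w)\leq2\leq4D_f(w,u)$. If $t>1/2$, property $(\Gamma)$ applied to $tu$ and $w-tu$ gives
$$ 1\geq t+\gamma\big(1-tF_w(u)\big)\geq t+\frac{\gamma}{2}D_f(u,w). $$
In both cases $D_f(u,w)\leq K_0D_f(w,u)$ with $K_0=4/\gamma$. For unit vectors $x,y$ we have $f(c)\leq1$, so either $D_f(c,x)\leq K_0D_f(x,c)$, or $c=0$ and $D_f(c,x)=0$. Thus (\ref{midpoint}) holds again.\findemo

\section{Convexifying a locally Euclidean function}

A {\it dyadic tree} of height $h$ is a family $(x_\sigma)$, indexed by the binary words of length at most $h$, in which each $x_\sigma$ with $|\sigma|<h$ is the midpoint of $x_{\sigma0}$ and $x_{\sigma1}$. It is {\it $\varepsilon$-separated} for $\rho$ if always $\rho(x_{\sigma0}-x_{\sigma1})\geq\varepsilon$. The tree spans a space of dimension at most $2^h$. By the parallelogram law, an $\varepsilon$-separated tree in a Euclidean ball of radius $r$ satisfies
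\begin{equation}\label{height}
h\leq4r^2/\varepsilon^2 .
\end{equation}

The function $\Phi$ below is the one of \cite[Lemma 4.1 and Theorem 4.4]{GR}, and the replacement of distant points by their midpoint comes from \cite[Proposition 3.5]{GR}. Since our domain is not convex, we have to control the number of replacements.\\

\noindent{\bf Proof of Theorem \ref{main-convexify}.}
Put $\varepsilon=1/(6C)$. Take integers $H>4C^4/\varepsilon^2$ and $T\geq3^H/\varepsilon$, and let $k_0=2^T$. Write $K=\{\rho\leq1\}$. The hypothesis implies that $\rho(x+y)\leq C(\rho(x)+\rho(y))$, and that any average of at most $k_0$ points of $K$ lies in $CK$. By the first fact and Carath\'eodory's theorem,
$$ M=\sup\{\rho(w):w\in\conv K\}<+\infty. $$
Hence $\|\cdot\|\leq\rho\leq M\|\cdot\|$ and $\|\cdot\|$ is a norm. We must show that $M\leq2C^2$.

For $w\in CK$ let $h(w)$ be the maximal height of a tree in $CK$ that is rooted at $w$ and $\varepsilon$-separated for $\rho$. A tree of height $H$ would span a subspace $F$ to which the hypothesis applies, and (\ref{height}) for $|\cdot|_F$ would give $H\leq4C^4/\varepsilon^2$. So $h(w)<H$. Define $\Phi(w)=3^{-h(w)}\in(0,1]$.

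Suppose that $x$, $y$ and $\frac{x+y}{2}$ belong to $CK$ and $\rho(x-y)\geq\varepsilon$. Joining two trees of the same height, we see that $h(\frac{x+y}{2})\geq\min\{h(x),h(y)\}+1$. Therefore
\begin{equation}\label{raw}
\Phi\left(\frac{x+y}{2}\right)\leq\frac{\Phi(x)+\Phi(y)}{3}\leq\frac{\Phi(x)+\Phi(y)}{2}-3^{-H}.
\end{equation}

Let $\|w\|<1$. As $K$ is balanced, we can write $w=\frac1N\sum_{i=1}^Nu_i$ with $u_i\in K$. We modify this representation in rounds. In each round, choose a maximal family of disjoint pairs $\{i,j\}$ with $\rho(u_i-u_j)\geq\varepsilon$. If the pairs cover fewer than $\varepsilon N$ indices, we stop. Otherwise, we replace both points of each pair by their midpoint, which does not change $w$.

After $t\leq T$ rounds each $u_i$ is an average of $2^t$ points of $K$, so it belongs to $CK$. By (\ref{raw}), each of these rounds lowers $\frac1N\sum_i\Phi(u_i)$ by at least $\varepsilon3^{-H}$. Thus we stop before completing $T$ rounds.

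At that moment, let $j$ be an index not covered by the pairs. By maximality, $\|u_i-u_j\|\leq\rho(u_i-u_j)<\varepsilon$ for all uncovered $i$. For the other indices $\|u_i-u_j\|\leq2$. It follows that $\|w-u_j\|\leq3\varepsilon$, and so
$$ \rho(w)\leq C\big(\rho(u_j)+\rho(w-u_j)\big)\leq C(C+3\varepsilon M)=C^2+M/2. $$
Taking the supremum over $w$ we get $M\leq2C^2$.\findemo

\section{Building seminorms on forests of triangles}

A {\it triangle system} is a finite set of points together with a family of three-point subsets, the {\it triangles}, each having a distinguished point called its {\it middle}. The {\it incidence graph} joins each triangle to its three points. A {\it path} is the sequence of points $v_0,\dots,v_N$ met by a simple path of the incidence graph, and distances between points are measured by the least such $N$. The system is a {\it forest} if the incidence graph has no cycles.

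Throughout this section $U$ is a forest, $L,s\geq2$ are integers, and
$$ n=L^{2s},\qquad\delta=1/n,\qquad R=n^2. $$
Note that $2L\delta\leq L^2\delta\leq1$. For distinct points $u,v$ of a triangle we put
$$ \tau(u,v)=\begin{cases}1-\delta&\mbox{if $u$ or $v$ is the middle},\\ 1-L\delta&\mbox{otherwise}.\end{cases} $$
The quantity $1-\tau$ violates the triangle inequality by a factor $L/2$. This will only be felt at the third points of the triangles crossed by a path. We begin with a norm that is large on those points and small on the path itself.

Call $\lambda:U\to[0,1]$ {\it admissible} if $\sum_{v\in P}\lambda(v)^s\leq1$ for every path $P$ with at most $n$ points. For $J:U\to\mathbb{C}$ define
$$ Z(J)^2=\sup\Big\{\sum_v\lambda(v)|J(v)|^2:\lambda\mbox{ admissible}\Big\}. $$
Clearly $Z$ is a lattice norm, $Z(J)\leq\|J\|_2$, and $Z^2$ is additive over the components of $U$.

\begin{lema}\label{Z}
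Let $v_0,\dots,v_N$ be a path, and let $y_i$ be the third point of the triangle containing $v_{i-1}$ and $v_i$. Split $\{0,\dots,N\}$ into consecutive blocks $I$ of $n$ indices, the last one possibly shorter. Then:
\begin{enumerate}
\item $Z(J_1+J_2)^2+Z(J_1-J_2)^2\leq2^{1+1/s}(Z(J_1)^2+Z(J_2)^2)$;
\item $\sum_i|J(y_i)|^2\leq2Z(J)^2$;
\item if $J$ is supported on the path, then $L^2\delta\,Z(J)^2\leq\sum_I\max_{i\in I}|J(v_i)|^2$;
\item if $\tilde J(v_i)=J(v_{i+1})$ for $i<N$ and $\tilde J=0$ elsewhere, then $Z(\tilde J)\leq Z(J)$.
\end{enumerate}
\end{lema}

\noindent{\bf Proof.}
If $\lambda_1,\lambda_2$ are admissible, so is $2^{-1/s}\max\{\lambda_1,\lambda_2\}$. This and the scalar parallelogram law give (1). A path contains at most two of the points $y_i$, so half the indicator of $\{y_1,\dots,y_N\}$ is admissible, which gives (2). By H\"older's inequality, an admissible $\lambda$ satisfies $\sum_{i\in I}\lambda(v_i)\leq n^{1-1/s}=(L^2\delta)^{-1}$, whence (3). Finally, any path meets $\{v_0,\dots,v_N\}$ in consecutive points. So an admissible function, restricted to $\{v_0,\dots,v_{N-1}\}$ and shifted one step forward, is admissible. That proves (4).\findemo\\

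A {\it rooting} of $U$ is the choice of one point, the root, in each component. Any other point $v$ has a {\it parent} $v^-$, which precedes it on the path from the root. Consider the nilpotent operator
$$ (BJ)(v)=\sum_{u^-=v}\tau(u,v)J(u). $$
Let $\Omega=\{z\in\mathbb{C}:\dist(z,[0,1])<\delta/4\}$. If $z\in\Omega$, $x$ is the nearest point of $[0,1]$ and $\tau\in\{1-\delta,1-L\delta\}$, then both $1-|z|\tau$ and $|1-z\tau|$ are within $\delta/4$ of $1-x\tau\geq\delta$. Hence
\begin{equation}\label{omega}
1-|z|\tau\geq\delta/2\quad\mbox{and}\quad|1-z\tau|\leq2(1-|z|\tau).
\end{equation}
For $z\in\Omega$ define the weights $d_z(v)=1-|z|\tau(v,v^-)$, with $d_z(v)=1$ at the roots, and the lattice norm
$$ N_z(J)^2=\sum_vd_z(v)|J(v)|^2+L^2\delta\,Z(J)^2\leq2\|J\|_2^2 .$$
The next result is the core of the construction. Its point is that the constant does not depend on $L$.

\begin{prop}\label{root}
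Let $B,N_z$ and $B',N'_z$ correspond to two rootings of $U$. Then, for every $z\in\Omega$ and every $J$,
$$ N'_z\big((I-zB')^{-1}(I-zB)J\big)\lesssim N_z(J). $$
\end{prop}

\noindent{\bf Proof.}
By additivity we may assume that $U$ is connected, and also that $N_z(J)=1$. Put $w=(I-zB)J$ and $J'=(I-zB')^{-1}w$. Let $v_0,\dots,v_N$ be the path from the first root to the second, and let $y_i$ be as in Lemma \ref{Z}. The parent of $y_i$ changes from $v_{i-1}$ to $v_i$, and the other points off the path keep their parents. All points off the path keep their descendants, so $J'=J$ off the path. Write
$$ f_i=J(v_i),\qquad g_i=J'(v_i),\qquad e_i=J(y_i), $$
$$ t_i=z\tau(v_{i-1},v_i),\qquad a_i=z\tau(y_i,v_{i-1}),\qquad b_i=z\tau(y_i,v_i), $$
where undefined terms are $0$. In particular $t_0=t_{N+1}=0$. With $d_i=1-|t_i|$, the weight of $v_i$ is $d_i$ for the first rooting and $d_{i+1}$ for the second.

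Let $\theta=1-|z|(1-\delta)\geq\delta/2$. For any two points of a triangle we have
$$ \theta\leq1-|z|\tau\leq\theta+2L\delta\leq\theta+L^2\delta. $$
From the first inequality and Lemma \ref{Z}(2) we get
\begin{equation}\label{side}
(\theta+L^2\delta)\sum_i|e_i|^2\leq2 .
\end{equation}

Now we compare $J$ and $J'$ on the path. The equations $J=w+zBJ$ and $J'=w+zB'J'$ at the point $v_i$ read
$$ f_i=\sigma_i+t_{i+1}f_{i+1}+a_{i+1}e_{i+1},\qquad g_i=\sigma_i+t_ig_{i-1}+b_ie_i, $$
with the same number $\sigma_i$. Define
\begin{equation}\label{psi}
\psi_i=g_i+t_{i+1}f_{i+1}+a_{i+1}e_{i+1}.
\end{equation}
Then $\psi_i=f_i+t_ig_{i-1}+b_ie_i$. Eliminating $g_{i-1}$ by means of (\ref{psi}), we obtain
$$ \psi_i=t_i\psi_{i-1}+c_i,\quad\mbox{where}\quad c_i=(1-t_i^2)f_i+(b_i-t_ia_i)e_i. $$
By (\ref{omega}), $|1-t_i^2|\leq4d_i$ and
$$ |b_i-t_ia_i|\leq|1-b_i|+|1-t_i|+|1-a_i|\leq6(\theta+2L\delta) \qquad (1 \leq i \leq N). $$
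Since $(\theta+2L\delta)^2/\theta\lesssim\theta+L^2\delta$, the estimate (\ref{side}) yields
\begin{equation}\label{source}
\sum_{j=0}^N\frac{|c_j|^2}{d_j}\lesssim\sum_jd_j|f_j|^2+(\theta+L^2\delta)\sum_j|e_j|^2\lesssim1 .
\end{equation}

For $j\leq i$ put $P_{ji}=|t_{j+1}\cdots t_i|$, with $P_{ii}=1$. The following sums telescope:
$$ \sum_{j=0}^iP_{ji}d_j=1,\qquad\sum_{i=j}^NP_{ji}d_{i+1}=1. $$
As $|\psi_i|\leq\sum_{j\leq i}P_{ji}|c_j|$, the first identity and the Cauchy--Schwarz inequality give
$$ |\psi_i|^2\leq\sum_{j\leq i}P_{ji}\frac{|c_j|^2}{d_j}. $$
By the second identity and (\ref{source}), $\sum_id_{i+1}|\psi_i|^2\lesssim1$. On the other hand, $P_{ji}\leq e^{-(i-j)/(2n)}$ by (\ref{omega}). So for each $j$ the sum, over the blocks $I$, of $\max\{P_{ji}:i\in I,\,i\geq j\}$ is at most $4$. Hence $\sum_I\max_{i\in I}|\psi_i|^2\lesssim1$. Regarding $\psi$ as a function supported on the path, Lemma \ref{Z}(3) shows that $N'_z(\psi)\lesssim1$.

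According to (\ref{psi}), $J'-\psi$ is the sum of three functions, and it remains to bound them.
\begin{itemize}
\item The first is the restriction of $J$ to the complement of the path. There the weights change only at the points $y_i$, and (\ref{side}) takes care of those.
\item The second is $v_i\mapsto-t_{i+1}f_{i+1}$. The new weight of $v_i$ is the old weight of $v_{i+1}$, and Lemma \ref{Z}(4) applies.
\item The third is $v_i\mapsto-a_{i+1}e_{i+1}$. For $i<N$ the new weight of $v_i$ is at most $\theta+L^2\delta$, so we use $Z\leq\|\cdot\|_2$ and (\ref{side}).
\end{itemize}
Each of them has $N'_z$-norm $\lesssim1$, as required.\findemo\\

The natural seminorm for our purpose would be $N_1((I-B)^{-1}w)$. However, it involves points arbitrarily far from the support of $w$, so it cannot be transferred to a graph with cycles. The complex parameter allows us to cut its range.

Let $\mu$ be the normalized area measure on $\Omega$. There is an integer $\ell\geq2$ such that every complex polynomial $\phi$ divisible by $z^\ell$ satisfies
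\begin{equation}\label{jet}
|\phi(1)|\leq\frac\delta4\,\|\phi\|_{L_2(\mu)} .
\end{equation}
Indeed, otherwise Montel's theorem would provide a holomorphic function on the connected set $\Omega$ that vanishes to infinite order at $0$ and does not vanish at $1$. Given a rooting of $U$ and $w\in\R^U$, define
$$ \nu(w)^2=\inf_G\Big\{N_1(G(1))^2+\delta^2\int_\Omega N_z(G(z))^2\,d\mu(z)\Big\}, $$
where $G$ runs over the $\mathbb{C}^U$-valued polynomials such that
$$ G(z)\equiv(I-zB)^{-1}w\pmod{z^\ell}. $$

\begin{prop}\label{nu}
The function $\nu$ is a seminorm with the following properties.
\begin{enumerate}
\item $\nu(w_1+w_2)^2+\nu(w_1-w_2)^2\leq2^{1+1/s}(\nu(w_1)^2+\nu(w_2)^2)$.
\item A change of rooting alters $\nu$ by at most an absolute factor.
\item If each point lies in at most $3R$ triangles, then $\nu(w)\leq\Lambda\|w\|_2$, where $\Lambda$ depends only on $R$ and $\ell$.
\item $\nu(\one_v)\approx1$ for every point $v$.
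\item If $u_1,\dots,u_R$ are distinct neighbours of $v$ and $\tau(u_i,v)=\tau$ for all $i$, then
$\nu\big(\tau\one_v-\frac1R\sum_i\one_{u_i}\big)\lesssim\delta$.
\end{enumerate}
\end{prop}

\noindent{\bf Proof.}
The inequality of Lemma \ref{Z}(1) passes to $N_z$, to the integral, and to the quotient seminorm $\nu$. This is (1). The operator in Proposition \ref{root} is a polynomial in $z$, so it maps the competitors $G$ for one rooting to competitors for the other, and (2) follows. For (3), take $G(z)=\sum_{j<\ell}z^jB^jw$ and note that $\|B\|_{2\to2}\leq\sqrt{6R}$.

In (4) and (5) we may assume, by (2), that $v$ is a root. Then $(I-zB)^{-1}\one_v=\one_v$, so $\nu(\one_v)\leq2$. For any competitor $G$, the polynomial $\phi(z)=G(z)(v)$ satisfies $|\phi(z)|\leq N_z(G(z))$, and $\phi-1$ is divisible by $z^\ell$. By (\ref{jet}),
$$ 1\leq|\phi(1)|+\frac\delta4\big(\|\phi\|_{L_2(\mu)}+1\big), $$
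which implies $\nu(\one_v)\geq1/2$.

Finally, if $w$ is the vector in (5), then
$$ (I-zB)^{-1}w=\tau(1-z)\one_v-\frac1R\sum_i\one_{u_i}. $$
Its $\ell_2$-norm is $R^{-1/2}=\delta$ at $z=1$, and at most $3$ on $\Omega$.\findemo

\section{From forests to finite groups}

Fix $k,L\geq2$. By the Jordan--von Neumann theorem and the compactness of the Banach--Mazur compactum, there is $s\geq2$ such that every normed space of dimension at most $k$ satisfying
\begin{equation}\label{JvN}
\|x+y\|^2+\|x-y\|^2\leq2^{1+1/s}(\|x\|^2+\|y\|^2)
\end{equation}
is $2$-Euclidean. Let $n,\delta,R,\ell,\Lambda$ be as in the previous section. Define $p\in(1,2)$ by $2/p=1+1/s$, so that $\ell_p$ satisfies (\ref{JvN}) by \cite{Cla}. Choose an integer $m>R$ with
\begin{equation}\label{m}
(k+1)\Lambda\,m^{-1/(2s)}\leq\delta,
\end{equation}
and put $M=(k+1)m$ and $r=\ell+n$.

Consider the free group on $a_1,\dots,a_R,b_1,\dots,b_R$. Being residually finite, it has a finite quotient $V$ in which no nonempty reduced word of length at most $2M(6R+1)^r$ is trivial. We make $V$ a triangle system with the triangles
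$$ \{va_i,\,v,\,vb_i\},\qquad v\in V,\quad1\leq i\leq R, $$
where $v$ is the middle. Each point lies in $3R$ triangles. Crossing a triangle amounts to multiplying on the right by one of $a_i^{\pm1}$, $b_i^{\pm1}$, $(a_i^{-1}b_i)^{\pm1}$, and letters of two consecutive crossings can cancel only if the triangle is the same. Therefore every cycle of the incidence graph passes through more than $M(6R+1)^r$ points.

For $S\subset V$ with $|S|\leq M$, let $U(S)$ consist of all the triangles having a point at distance less than $r$ from $S$, together with their points. It has at most $M(6R+1)^r$ points, so it is a forest. Fix a rooting of each $U(S)$ and let $\nu_S$ be the corresponding seminorm.

\begin{lema}\label{local}
If $S\subset S'$, $|S'|\leq M$ and $\supp w\subset S$, then $\nu_S(w)\approx\nu_{S'}(w)$.
\end{lema}

\noindent{\bf Proof.}
Root each component of $U(S)$ at its nearest point to a root of $U(S')$. By Proposition \ref{nu}(2), it is enough to check that the seminorms agree on $w$ for this rooting. Let $S_\ell$ be the set of points at distance less than $\ell$ from $S$. These points have the same parents, if any, in both forests. So $\sum_{j<\ell}z^jB^jw$ is the same polynomial for both, and it is supported on $S_\ell$. Since $N_z$ is a lattice norm, both infima can be restricted to polynomials $G$ supported on $S_\ell$. On functions with such a support the two norms $N_z$ coincide. Indeed, the weights are the same, and every path with at most $n$ points that meets $S_\ell$ lies in $U(S)$.\findemo\\

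For $w\in\R^V$, let $Hw$ be obtained by keeping the $m$ coordinates of largest modulus, ties being broken by a fixed order of $V$. The discarded coordinates have modulus at most $m^{-1/p}\|w\|_p$, and so
\begin{equation}\label{tail}
\|w-Hw\|_2\leq m^{1/2-1/p}\|w\|_p=m^{-1/(2s)}\|w\|_p .
\end{equation}
Our non-convex function is
$$ \rho(w)=\nu_{\supp Hw}(Hw)+\delta\|w\|_p, $$
with $\rho(0)=0$. It is absolutely homogeneous.

\begin{lema}\label{euclid}
Every subspace $F\subset\R^V$ with $\dim F\leq k$ has an inner product norm such that $|\cdot|_F\approx\rho$ on $F$.
\end{lema}

\noindent{\bf Proof.}
Let $(w_i)$ be an Auerbach basis of $(F,\|\cdot\|_p)$ and let $S=\bigcup_i\supp Hw_i$, so that $|S|\leq km$. The coefficients of $w\in F$ are bounded by $\|w\|_p$, so (\ref{tail}) gives $\|w-\one_Sw\|_2\leq km^{-1/(2s)}\|w\|_p$. Using (\ref{tail}) again and (\ref{m}),
$$ \Lambda\|Hw-\one_Sw\|_2\leq\delta\|w\|_p . $$
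The set $S'=S\cup\supp Hw$ has at most $M$ points. By Proposition \ref{nu}(3),
$$ |\nu_{S'}(Hw)-\nu_{S'}(\one_Sw)|\leq\delta\|w\|_p. $$
Applying Lemma \ref{local} to $Hw$ and to $\one_Sw$, we conclude that
$$ \rho(w)\approx\big(\nu_S(\one_Sw)^2+\delta^2\|w\|_p^2\big)^{1/2}\qquad(w\in F). $$
The right hand side is a norm on $F$ that satisfies (\ref{JvN}), by Proposition \ref{nu}(1). Hence it is $2$-Euclidean.\findemo\\

\noindent{\bf Proof of Theorem \ref{main-block}.}
The constants in Lemma \ref{euclid} are absolute, hence so is the number $k_0$ that Theorem \ref{main-convexify} assigns to them. We may assume $k\geq k_0$. Then $\R^V$ has a norm with $\|\cdot\|\approx\rho$. Let $Y$ be the resulting space. Statement $(a)$ follows from Lemma \ref{euclid}.

We have $Hw=w$ whenever $|\supp w|\leq R+1$. So Proposition \ref{nu}(4),(5) gives $\|\one_v\|\approx1$ for every $v\in V$, and shows that the three vectors
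$$ \frac1R\sum_i\one_{va_i}-(1-\delta)\one_v,\qquad\frac1R\sum_i\one_{vb_i}-(1-\delta)\one_v, $$
$$ \frac1R\sum_i\one_{va_i^{-1}b_i}-(1-L\delta)\one_v $$
have norm $\lesssim\delta$. Choose $v\in V$ and $i\in\{1,\dots,R\}$ independently and uniformly at random, and put
$$ \xi_0=c\one_v,\qquad\xi_1=c\one_{va_i},\qquad\xi_2=c\one_{vb_i}, $$
where the absolute constant $c$ makes the norms at least $1$. Each of the points $v$, $va_i$, $vb_i$ is uniformly distributed on $V$ and independent of $i$. Thus the three vectors have the same distribution, and the above estimates give $(b)$, $(c)$ and $(d)$.\findemo

\section{A space without tame functions}

Let $Y_j$ be the space given by Theorem \ref{main-block} for $k=L=j$, and define
$$ X=\Big(\bigoplus_{j\geq2}Y_j\Big)_{\ell_2}. $$

\noindent{\bf Proof of Theorem \ref{main-bregman}.}
Choose $a>0$ such that $f(x)\geq f(0)+1$ for $\|x\|\geq a$, and let $b=Ca$, where $C>1$ is the constant of Theorem \ref{main-block}. On the shell $A$ we have $\langle f'(x),x\rangle\geq f(x)-f(0)\geq1$. As $f$ is Lipschitz on bounded sets, we also have $\|f'(x)\|\leq Q$ on $A$ for some $Q$.

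Take the number $\delta$ and the random vectors corresponding to $Y_L\subset X$, and multiply the vectors by $a$, so that they take values in $A$. They are identically distributed, hence the values of $f$ cancel in
$$ \E D_f(\xi_i,\xi_j)=-\E\big\langle f'(\xi_j),\E(\xi_i\,|\,\xi_j)-\xi_j\big\rangle. $$
Now $(c)$ and $(d)$ give
$$ \E D_f(\xi_1,\xi_0)+\E D_f(\xi_2,\xi_0)\leq2Qb\delta,\qquad\E D_f(\xi_2,\xi_1)\geq L\delta-Qb\delta. $$
If (\ref{three}) held with a constant $K$, we would get $L\leq(2K+1)Qb$ for every $L$, which is absurd. The last statements of the theorem follow from Proposition \ref{basics}(1),(2).\findemo\\

\noindent{\bf Proof of Theorem \ref{main-gamma}.}
An equivalent norm is coercive and bounded on bounded sets. By Theorem \ref{main-bregman} and Proposition \ref{basics}(3), it cannot have property $(\Gamma)$.

Let $X_k=(\bigoplus_{j\geq k}Y_j)_{\ell_2}$, which has finite codimension in $X$. A subspace of $X_k$ of dimension at most $k$ is contained in the $\ell_2$-sum of its coordinate projections, so it is $C$-Euclidean. If $h>16C^2$ and $k=2^h$, then (\ref{height}) shows that the unit ball of $X_k$ contains no $\frac12$-separated tree of height $h$. By a theorem of James \cite{James1}, the unit ball of a space that is not super-reflexive contains such trees of every height. Hence $X_k$ is super-reflexive, and so is $X$.

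Finally, let $p_0$ be the supremum of the types of $X$ and $q_0$ the infimum of its cotypes. These numbers are the same for every $X_k$. By the Maurey--Pisier theorem \cite{MP}, $\ell_{p_0}$ and $\ell_{q_0}$ are finitely representable in each $X_k$. So the distances from $\ell_{p_0}^k$ and $\ell_{q_0}^k$ to $\ell_2^k$ are at most $C$ for all $k$, which forces $p_0=q_0=2$.\findemo

\begin{rema}
Property $(\Gamma)$ is a sufficient condition for the convergence of the weak dual greedy algorithm. Theorem \ref{main-gamma} shows that this criterion is not available after renorming in every super-reflexive space, but we do not claim that the algorithm diverges for every norm on $X$. We do not know either whether a counterexample can have modulus of convexity of power type $2$.
\end{rema}

\end{document}
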